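\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ta}{\theta}
\DeclareMathOperator{\Var}{Var}

\title{Differentially Private Most Powerful Tests\\ for Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
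We prove an exact, finite sample Neyman--Pearson lemma under Differential Privacy (DP) for any two distributions and any $f$-DP guarantee, including $(\ep,\de)$-DP. At every level, the most powerful private test thresholds one statistic, an isotonic regression of the likelihood ratio. Under $\mu$-Gaussian DP we also give a test in closed form whose power is within $\mu/\sqrt{2\pi}$ of the optimum, for all i.i.d.\ hypotheses, sample sizes and levels. This loss is no more than the usual bound on the influence of one record, and its order is sharp for our test. The test adds noise to a clamped log-likelihood ratio. Under pure DP we show that no test of this kind has a comparable guarantee. Finally, under pure or Gaussian DP, the binomial model is the only regular one-parameter exponential family with uniformly most powerful (UMP) one-sided tests at every sample size. Under Gaussian DP, every such family has an asymptotically UMP test as soon as $n\mu\to\infty$.
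\end{abstract}

\section{Introduction}

Differential Privacy (DP), due to \citet{DMNS}, limits how much one record can affect the distribution of a released statistic. For a hypothesis test, it limits how quickly the rejection probability can vary with the data. This excludes the likelihood ratio test, and raises the question of what should replace the Neyman--Pearson lemma.

\citet{AS18} answered this question for Bernoulli records: the most powerful $(\ep,\de)$-DP test thresholds the sample sum plus ``Tulap'' noise, and it is \emph{uniformly most powerful} (UMP) for one-sided hypotheses. Their proof is a recursion along the possible values $0,1,\ldots,n$ of the sum, and has no direct analogue once a record can take three values. In this paper we allow arbitrary records and arbitrary distributions.

\medskip\noindent{\bfseries\large Related work}
\citet{AS20} extend the binomial theory to two-sided tests and confidence intervals. \citet{AV} extend the one-sided result to exchangeable binary data under the $f$-DP of \citet{DRS}, using canonical noise distributions, on which we rely. They also show that UMP unbiased tests for two proportions need not exist. Under a different criterion, \citet{BN} rule out universally optimal mechanisms for sums and histograms.

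For general simple hypotheses, \citet{CKMSU} show that a noisy clamped log-likelihood ratio has optimal sample complexity up to a constant factor. Such statistics originate in robust testing \citep{Huber}. \citet{JGBFR} find the exact growth rate, as $n\to\infty$, of $\ep$-DP e-values. Under Gaussian DP with a fixed budget, \citet{CPA} give tests with asymptotic relative efficiency one, assuming a continuous, subexponential log-likelihood ratio. They describe an exact private Neyman--Pearson lemma as unresolved.

\medskip\noindent{\bfseries\large Our contributions}
The exact results above concern binary records, while the general ones hold up to constants or as $n\to\infty$. Our two main theorems compare power directly, at every sample size and with no regularity conditions.

Theorem \ref{NP} identifies the most powerful $f$-DP test between any two distributions, with a converse. The main theorem of \citet{AS18} is a special case (Remark \ref{Binomial}). The statistic in Theorem \ref{NP} solves a least squares problem, so we next ask when an elementary statistic can replace it. Under $\mu$-Gaussian DP, Theorem \ref{GDP} gives a clamped log-likelihood ratio which loses at most $\mu/\sqrt{2\pi}$ in power. For $\mu=0.1$, no private test beats it by $0.04$ on any i.i.d.\ problem. Corollary \ref{Formula} gives the optimal power with its exact constant as $\mu\to0$, and Proposition \ref{Sharp} shows that a loss of order $\mu$ does occur. Theorem \ref{Pure} disproves the analogous statement under pure DP. Theorems \ref{NoUMP} and \ref{AUMP} treat one-sided hypotheses in exponential families.

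\section{Background and notation}

Let $\X$ be a measurable space and let $H$ be the Hamming distance on $\X^n$. A \emph{test} is a measurable $\phi:\X^n\to[0,1]$, which rejects on data $x$ with probability $\phi(x)$. We write $\Phi$ and $\Phi'$ for the standard normal cdf and density, and $[y]_a^b=\min\{b,\max\{a,y\}\}$.

\begin{defn}[$f$-DP: \citealp{DRS}]
Let $f:[0,1]\to[0,1]$ be convex, continuous, nonincreasing and equal to its generalized inverse, with $f(s)\le1-s$ for all $s$ and strict inequality somewhere. A mechanism is \emph{$f$-DP} if, whenever $H(x,x')=1$, every test between its outputs on $x$ and $x'$ with type I error $s$ has type II error at least $f(s)$.
\end{defn}

The choice $f(s)=\max\{0,1-\de-e^\ep s,e^{-\ep}(1-\de-s)\}$ gives $(\ep,\de)$-DP, called \emph{pure} when $\de=0$. The choice $f=1-R_\mu$ gives \emph{$\mu$-Gaussian DP} ($\mu$-GDP), where
\[R_m(s)=\Phi\big(\Phi^{-1}(s)+m\big).\]
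If one record changes a statistic by at most $w$, then adding $N(0,w^2/\mu^2)$ noise to it satisfies $\mu$-GDP \citep{DRS}. Let $\D_f^n$ be the set of $f$-DP tests.

\begin{prop}[{\citealp[Sections 3 and 4]{AV}}]\label{CND}
A test $\phi$ is in $\D^n_f$ if and only if $\phi(x)\le1-f(\phi(x'))$ whenever $H(x,x')=1$. There is a continuous cdf $F$, symmetric about zero and strictly increasing on $\{0<F<1\}$, such that $1-f(s)=F(F^{-1}(s)+1)$.
\end{prop}

We fix such an $F$, and let $F^{-1}(0)$ and $F^{-1}(1)$ be the possibly infinite endpoints of its support. For $(\ep,\de)$-DP we take the Tulap cdf, and for $\mu$-GDP we take $F(t)=\Phi(\mu t)$. By Proposition \ref{CND}, a test is in $\D_f^n$ exactly when
\begin{equation}\label{Lip}
\phi=F\circ g\quad\text{for some }g:\X^n\to[-\infty,\infty]\text{ with }g(x)\le g(x')+H(x,x')\text{ for all }x,x',
\end{equation}
and one can always take $g=F^{-1}\circ\phi$. In particular, a $\mu$-GDP test satisfies
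\begin{equation}\label{Group}
\phi(x)\le R_{\mu j}(\phi(x'))\quad\text{whenever }H(x,x')\le j.
\end{equation}
For distributions $\PP,\QQ$ on $\X^n$ and a level $\al\in(0,1)$, the optimal power is
\[\beta^*(\al)=\sup\{\EE_\QQ\phi:\ \phi\in\D_f^n,\ \EE_\PP\phi\le\al\}.\]

\section{Monotonicity condition}

We treat the noise $N\sim F$ as one more coordinate of the data. Order $\X^n\times\RR$ by
\[(x,t)\preceq(x',t')\iff t'-t\ge H(x,x').\]
Let $\C$ be the set of measurable $G:\X^n\times\RR\to[0,1]$ which are \emph{increasing}, meaning that they preserve this order. On the enlarged space, privacy is the same as monotonicity.

\begin{lem}\label{Monotone}
A test $\phi$ is in $\D^n_f$ if and only if there is $G\in\C$ with $\phi(x)=\EE\,G(x,N)$ for all $x$.
\end{lem}
\begin{proof}
If $\phi\in\D_f^n$, set $g=F^{-1}\circ\phi$. By \eqref{Lip}, $G(x,t)=I\{t+g(x)>0\}$ is increasing, and $\EE\,G(x,N)=F(g(x))$.

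Conversely, suppose first that $G\in\C$ is an indicator. Then $\{t:G(x,t)=1\}$ is an upper half-line, possibly empty or all of $\RR$. Call its endpoint $-g(x)$, so that $\phi=F\circ g$. Since $G(x,t)=1$ implies $G(x',t+H(x,x'))=1$, the function $g$ satisfies \eqref{Lip}. A general $G\in\C$ is the mixture $\int_0^1I\{G>u\}\,du$ of increasing indicators. Mixtures preserve the inequality of Proposition \ref{CND}, because $1-f$ is concave.
\end{proof}

\section{The isotonic likelihood ratio}

Let $\PP$ and $\QQ$ be any distributions on $\X^n$. Set $M=(\PP+\QQ)\otimes F$, and regard $\pi=d\QQ/d(\PP+\QQ)\in[0,1]$ as a function of $(x,t)$. The likelihood ratio $\pi/(1-\pi)$ is generally not increasing, so we replace $\pi$ by the nearest function that is.

The set $\C$ is convex. It is also closed in $L^2(M)$: a convergent sequence has an a.e.\ convergent subsequence, whose pointwise $\limsup$ is increasing everywhere. Hence the following projection exists and is unique $M$-a.e.

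\begin{defn}
Let $\pi^*\in\C$ minimize $\int(\pi-G)^2\,dM$ over $G\in\C$. The \emph{isotonic likelihood ratio} is $L^*=\pi^*/(1-\pi^*)\in[0,\infty]$.
\end{defn}

The next lemma is a standard property of isotonic regression \citep{Brunk}.

\begin{lem}\label{Projection}
A function $\rho\in\C$ equals $\pi^*$ a.e.\ if and only if
\begin{enumerate}
\item $\int(\pi-\rho)\,G\,dM\le0$ for every $G\in\C$, and
\item $\int(\pi-\rho)\,h(\rho)\,dM=0$ for every bounded Borel function $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Clamping to $[0,1]$ preserves monotonicity and does not increase the distance to $\pi$. So $\pi^*$ is nearest to $\pi$ among all bounded increasing functions. These include $\pi^*+sG$ for $s\ge0$, and $\pi^*+sh(\pi^*)$ for Lipschitz $h$ and small $|s|$. Differentiating at $s=0$ gives 1, and gives 2 for Lipschitz $h$. Lipschitz functions determine a finite signed measure on $[0,1]$, so 2 holds in general. Conversely, 1 and 2 give $\int(\pi-\rho)(G-\rho)\,dM\le0$ for all $G\in\C$, which characterizes the projection.
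\end{proof}

\section{Most powerful tests under $f$-DP}

We can now state our first main result. The statistic $L^*$ does not depend on the level, and the records need not be independent.

\begin{thm}\label{NP}
Let $\PP,\QQ$ be any distributions on $\X^n$, let $\al\in(0,1)$, and let $N\sim F$.
\begin{enumerate}
\item There are $k\in[0,\infty)$ and $\gamma\in[0,1]$ such that
\[\phi^*(x)=\Pr\big(L^*(x,N)>k\big)+\gamma\Pr\big(L^*(x,N)=k\big)\]
satisfies $\EE_\PP\phi^*=\al$. This test is $f$-DP, and is most powerful at level $\al$ among $\D_f^n$ for $H_0:\PP$ versus $H_1:\QQ$.
\item Every most powerful level $\al$ test $\phi$ in $\D^n_f$ satisfies, for $(\PP+\QQ)$-almost all $x$,
\[\Pr\big(L^*(x,N)>k\big)\le\phi(x)\le\Pr\big(L^*(x,N)\ge k\big).\]
\item $\PP^*=(1-\pi^*)M$ and $\QQ^*=\pi^*M$ are probability measures, and $\beta^*(\al)$ is the power of the non-private Neyman--Pearson test of $\PP^*$ versus $\QQ^*$ at level $\al$.
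\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{Projection} with $h=1$ shows that $\PP^*$ and $\QQ^*$ have mass one. If $\phi(x)=\EE\,G(x,N)$ with $G\in\C$, the same lemma gives
\begin{equation}\label{LFP}
\EE_\QQ\phi=\int\pi G\,dM\le\int G\,d\QQ^*,\qquad
\EE_\PP\phi=\int(1-\pi)G\,dM\ge\int G\,d\PP^*,
\end{equation}
with equality in both when $G$ is a function of $L^*$.

Since $L^*<\infty$ holds $\PP^*$-a.s., we can choose $k$ and $\gamma$ so that $G^*=I\{L^*>k\}+\gamma I\{L^*=k\}$ has $\int G^*d\PP^*=\al$. This is the Neyman--Pearson test of $\PP^*$ versus $\QQ^*$. It belongs to $\C$, so $\phi^*\in\D_f^n$ by Lemma \ref{Monotone}. By the equality case of \eqref{LFP}, $\phi^*$ has size $\al$ and power $\int G^*d\QQ^*$.

Let $\phi\in\D_f^n$ have level $\al$, and take $G$ from Lemma \ref{Monotone}. By \eqref{LFP},
\begin{align*}
\EE_\QQ(\phi^*-\phi)&\ge\EE_\QQ(\phi^*-\phi)-k\,\EE_\PP(\phi^*-\phi)\\
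&\ge\int(G^*-G)\big(\pi^*-k(1-\pi^*)\big)\,dM.
\end{align*}
The last integrand is nonnegative, which proves 1 and 3. If $\phi$ is most powerful, the integrand vanishes a.e. Then $G=G^*$ a.e.\ on $\{L^*\ne k\}$, and integrating over $t$ gives 2.
\end{proof}

The measures $\PP^*,\QQ^*$ play the role of the least favorable pair of \citet{HS}. The theorem asserts that each decision is private. It does not assert that the value $L^*(x,N)$ can be released.

\begin{remark}[Binomial data]\label{Binomial}
Let the records be i.i.d.\ $\mathrm{Bern}(\ta_0)$ under $\PP$ and $\mathrm{Bern}(\ta_1)$ under $\QQ$, with $\ta_0<\ta_1$, and let $F$ be the Tulap cdf. Put $J=\sum x_i$ and $Z=J+t$, and let $\rho$ be the conditional expectation of $\pi$ given $Z$ under $M/2$. Integer shifts of $F$ have a monotone likelihood ratio \citep{AS18}, so $\rho$ is nondecreasing in $Z$, and $\rho\in\C$.

After averaging over permutations of the records, any $G\in\C$ is nonincreasing in $J$ for fixed $Z$, whereas $\pi$ is nondecreasing in $J$. Their conditional covariance is therefore at most zero, which is condition 1 of Lemma \ref{Projection}. Condition 2 is immediate. So $L^*$ is the likelihood ratio of $Z$, and \eqref{LFP} is an equality for every function of $Z$. The proof above then applies to $G^*=I\{Z>m\}$, and recovers the optimality of the test $F(J-m)$ of \citet{AS18}.
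\end{remark}

\section{Closed-form tests and $p$-values under $\mu$-GDP}\label{SecGDP}

In this section $\PP=P^n$ and $\QQ=Q^n$, where $P\ne Q$ have densities $p,q$ with respect to some measure. We clamp the log-likelihood ratio to an interval $[a,b]$ chosen so that
\begin{equation}\label{Calibrate}
\int(e^ap-q)_+=\int(q-e^bp)_+=\frac{b-a}{n\mu^2}.
\end{equation}
Call the common value $\tau$, and set
\[w=b-a,\qquad\nu=\frac w\mu=n\mu\tau,\qquad\psi=\Big[\log\frac qp\Big]_a^b,\qquad S(x)=\sum_{i=1}^n\psi(x_i),\]
with $\psi=b$ where $p=0$. The distribution $\hat Q$ and the coupling in Lemma \ref{Coupling} are those of \citet{JGBFR}, who use the width $w=\ep$ and build on \citet{CKMSU}. The new ingredients are the width in \eqref{Calibrate} and Lemma \ref{Tangent}.

\begin{lem}\label{Coupling}
Equation \eqref{Calibrate} has a solution with $a\le0\le b$ and $\tau>0$, and $\hat Q=e^\psi P$ is a probability measure. There are jointly distributed $X\sim Q^n$, $\hat X\sim\hat Q^n$ and $K\sim\mathrm{Binom}(n,\tau)$ such that $H(X,\hat X)\le K$ and $S(X)=S(\hat X)+wK$.
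\end{lem}
\begin{proof}
Call the two integrals $A(a)$ and $B(b)$. Both are continuous, $A$ is nondecreasing with $A(-\infty)=0$, $B$ is nonincreasing, and $A(0)=B(0)>0$. So $A(a)-B(a+n\mu^2A(a))$ is nonnegative at $a=0$ and negative for very negative $a$. A root $a\le0$ solves \eqref{Calibrate} with $b=a+n\mu^2A(a)$. If $\tau=0$, then $b=a\le0$ and $B(b)>0$, a contradiction.

Put $q^+=(q-e^bp)_+$ and $q^-=(e^ap-q)_+$. Then $e^\psi p=q-q^++q^-$ integrates to one, which also forces $b\ge0$. Generate the pairs $(X_i,\hat X_i)$ independently. With probability $1-\tau$, draw $X_i=\hat X_i$ from $(q-q^+)/(1-\tau)$. Otherwise draw $X_i$ from $q^+/\tau$ and $\hat X_i$ from $q^-/\tau$, so that $\psi(X_i)=b$ and $\psi(\hat X_i)=a$. Let $K$ count the pairs of the second kind.
\end{proof}

The calibration makes $\mu K$ have mean $\nu$. The curve $R_\nu$ is concave, with slope $e^{-\nu v-\nu^2/2}$ at $\Phi(v)$. The next lemma bounds the error of using this slope for $R_m$.

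\begin{lem}\label{Tangent}
Let $\nu>0$, $m,v\in\RR$, $s=\Phi(v)$ and $s'\in[0,1]$. Then
\[R_m(s')-R_m(s)\le e^{-\nu v-\nu^2/2}(s'-s)+\frac{(m-\nu)^2}{\nu\sqrt{2\pi}}.\]
\end{lem}

The proof is a Gaussian computation, given in Section \ref{Proofs}. Our second main result follows.

\begin{thm}\label{GDP}
Let $P\neq Q$, $n\ge1$, $\mu>0$ and $\al\in(0,1)$ be arbitrary. Set $\phi^c(x)=\Phi\big((S(x)-k)/\nu\big)$, where $k$ is chosen so that $\EE_{P^n}\phi^c=\al$. Then $\phi^c$ satisfies $\mu$-GDP, and
\[\EE_{Q^n}\phi^c\ \ge\ \beta^*(\al)-\frac{\mu}{\sqrt{2\pi}}.\]
\end{thm}
\begin{proof}
One record changes $S/\nu$ by at most $w/\nu=\mu$, so $\phi^c$ is $\mu$-GDP. Let $\phi$ be any $\mu$-GDP test at level $\al$. Take $X,\hat X,K$ from Lemma \ref{Coupling}. By \eqref{Group} and the identity $S(X)=S(\hat X)+wK$,
\[\phi(X)\le R_{\mu K}(\phi(\hat X)),\qquad\phi^c(X)=R_{\mu K}(\phi^c(\hat X)).\]
Lemma \ref{Tangent} with $m=\mu K$, $v=(S(\hat X)-k)/\nu$ and $s'=\phi(\hat X)$ gives
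\[\phi(X)-\phi^c(X)\le e^{k-\nu^2/2}\,e^{-S(\hat X)}\big(\phi(\hat X)-\phi^c(\hat X)\big)+\frac{(\mu K-\nu)^2}{\nu\sqrt{2\pi}}.\]
Take expectations. Since $e^{-S}\hat Q^n=P^n$, the first term on the right has mean $e^{k-\nu^2/2}\,\EE_{P^n}(\phi-\phi^c)\le0$. For the second, $\EE(\mu K-\nu)^2=\mu^2n\tau(1-\tau)\le\mu\nu$.
\end{proof}

For scale, one record can change the rejection probability of a $\mu$-GDP test by $2\Phi(\mu/2)-1=\mu/\sqrt{2\pi}-O(\mu^3)$.

Since \eqref{Calibrate} does not involve $\al$, one private release serves all levels. The output of Algorithm \ref{Alg} is a function of $Z$, so it is $\mu$-GDP. It is uniform under $P^n$, and rejecting when it is at most $\al$ gives $\phi^c$. By Theorem \ref{GDP}, under $Q^n$ the cdf of any other valid $\mu$-GDP $p$-value exceeds its cdf by at most $\mu/\sqrt{2\pi}$.

\begin{algorithm}[ht]
\caption{Nearly optimal $p$-value for $P^n$ versus $Q^n$ under $\mu$-GDP}\label{Alg}
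INPUT: $x\in\X^n$, densities $p,q$, and $\mu>0$.
\begin{algorithmic}[1]
\STATE Solve \eqref{Calibrate} for $a$ and $b$, and form $S$ and $\nu$
\STATE Draw $Z\sim N(S(x),\nu^2)$
\end{algorithmic}
OUTPUT: $\int\Phi\big((S(y)-Z)/\nu\big)\,dP^n(y)$
\end{algorithm}

\begin{cor}\label{Formula}
Let $\Delta^2=n(\EE_Q\psi-\EE_P\psi)$. For each $\al\in(0,1)$,
\[\lim_{\mu\to0}\ \sup_{n,\,P\ne Q}\ \big|\beta^*(\al)-\Phi\big(\Phi^{-1}(\al)+\Delta\big)\big|=0.\]
\end{cor}

\begin{prop}\label{Sharp}
There are distributions $P,Q$ on three points, a constant $c>0$, and sequences $\mu_n\to0$ and $\al_n\in(0,1)$, such that $\beta^*(\al_n)-\EE_{Q^n}\phi^c\ge c\mu_n$ for all large $n$.
\end{prop}

Both are proved in Section \ref{Proofs}.

\section{Additive tests when $\de=0$}

Call a test \emph{additive} if $\phi(x)=h\big(\sum_i\xi(x_i)\big)$ for some $\xi:\X\to\RR$ and some nondecreasing $h:\RR\to[0,1]$. This covers thresholding any sum plus any independent noise. It includes $\phi^c$, the Tulap tests, and both the noisy and soft tests of \citet{CKMSU}. One might expect Theorem \ref{GDP} to hold under pure DP with a suitable clamp and noise, and a loss that vanishes with $\ep$. It does not.

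\begin{thm}\label{Pure}
Let $\X=\{-1,0,1\}$, $\ep=n^{-1/4}$, $\de=0$, and
\[P(\pm1)=\tfrac12,\qquad Q(0)=n^{-3/4},\qquad Q(\pm1)=\tfrac12(1-n^{-3/4})(1\pm n^{-1/2}).\]
For every $\al\in(0,1)$ there is $c>0$ such that, for all large $n$, every additive $(\ep,0)$-DP test of $P^n$ versus $Q^n$ at level $\al$ has power at most $\beta^*(\al)-c$.
\end{thm}
\begin{proof}[Proof Sketch.]
In the limit, the sum of the records is observed exactly, and the number of zeros is observed with Laplace noise. The Laplace likelihood ratio is bounded, so the optimal test lets an extreme sum decide the outcome with certainty. An additive private test which makes use of the zeros cannot do this. The full proof is in Section \ref{Proofs}.
\end{proof}

\section{Application to one-sided tests}

Let $P_0$ be a nondegenerate distribution with support $\X\subset\RR$, centered to have mean zero. Let $dP_\ta\propto e^{\ta x}dP_0$, and assume that the family is \emph{regular}, meaning that $\Theta=\{\ta:\int e^{\ta x}dP_0<\infty\}$ is open. Given $n$ i.i.d.\ records, we test $H_0:\ta\le0$ versus $H_1:\ta>0$. Without privacy a UMP test always exists. With privacy, the binomial model is exceptional.

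\begin{thm}\label{NoUMP}
Suppose that $0<F(t)<1$ for all $t\in\RR$, as under pure DP and GDP, and let $\al\in(0,1)$.
\begin{enumerate}
\item If $P_0$ has no atom at $\sup\X$, as in the normal, Poisson and gamma models, then there is no UMP level $\al$ test among $\D_f^n$ for any $n$.
\item If $\X$ has at least three points, then there is none for all large $n$.
\end{enumerate}
\end{thm}

When $\X$ has two points, UMP tests exist for every $n$ \citep{AS18,AV}, so Theorem \ref{NoUMP} is a converse to those results. Under GDP, the obstruction vanishes asymptotically. Choose $a<b$ with
\begin{equation}\label{Calibrate2}
\EE_0(a-X_1)_+=\EE_0(X_1-b)_+=\frac{b-a}{n\mu^2}.
\end{equation}
A solution exists by the first paragraph of the proof of Lemma \ref{Coupling}. Equations of this form also define optimally robust influence functions for total variation neighborhoods \citep{Rieder}.

\begin{thm}\label{AUMP}
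Let $\al\in(0,1)$, and let $\mu=\mu_n$ satisfy $n\mu_n\to\infty$. Set $Z=\sum_i[X_i]_a^b+\frac{b-a}\mu Y$, with $Y\sim N(0,1)$ independent of the data. Let $\beta_n(\ta)$ be the power of the test which rejects when $Z$ exceeds its $(1-\al)$-quantile under $\ta=0$. This test is $\mu$-GDP, has level $\al$ for $H_0$, and satisfies
\[\sup_{\ta\in\Theta,\ \ta>0}\big(\beta_n^*(\ta)-\beta_n(\ta)\big)\to0,\]
where $\beta^*_n(\ta)$ is the optimal $\mu$-GDP power for $P_0^n$ versus $P_\ta^n$ at level $\al$.
\end{thm}

The theorem covers fixed $\mu$, where privacy is asymptotically free, as in \citet{CPA}. It also covers $n^{-1}\ll\mu\lesssim n^{-1/2}$, where the noise is not negligible. Both theorems are proved in Section \ref{Proofs}.

\section{Discussion and future directions}

Once the noise is treated as a coordinate, private testing becomes testing under an order restriction. This gives an exact Neyman--Pearson lemma for every $f$-DP guarantee. Under GDP the optimal test can be replaced by a clamped sum, at a cost of at most $\mu/\sqrt{2\pi}$ in power.

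Several questions remain. We have no elementary formula for $L^*$ in general. Under pure DP, Theorem \ref{Pure} shows that a uniformly near-optimal test cannot be additive, and we do not know a simple one. The bound of Theorem \ref{GDP} is useful for small and moderate $\mu$ only. The levels in Proposition \ref{Sharp} vary with $n$, so the loss at a fixed level might be of smaller order than $\mu$. Finally, Theorem \ref{NoUMP} does not cover $\de>0$, where the noise is bounded.

\section{Detailed Proofs}\label{Proofs}

\begin{proof}[Proof of Lemma \ref{Tangent}]
Write $s'=\Phi(v+r)$ with $r\in[-\infty,\infty]$. Since $e^{-\nu v-\nu^2/2}\Phi'(v+t)=e^{\nu t}\Phi'(v+t+\nu)$,
\[R_m(s')-R_m(s)-e^{-\nu v-\nu^2/2}(s'-s)=\int_0^r\big(\Phi'(v+t+m)-e^{\nu t}\Phi'(v+t+\nu)\big)\,dt.\]
Let $d=|m-\nu|$, and for $z\ge0$ let
\[\omega(z)=\sup_u\big(\Phi'(u)-e^z\Phi'(u+d)\big)_+.\]
As $\Phi'$ is even, replacing $d$ by $-d$ does not change $\omega$. For $t\ge0$ the integrand is at most $\omega(\nu t)$. For $t<0$ its negative is at most $e^{\nu t}\omega(\nu|t|)\le\omega(\nu|t|)$. So for either sign of $r$, the integral is at most $\nu^{-1}\int_0^\infty\omega$.

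It remains to show that $\int_0^\infty\omega\le\Phi'(0)d^2$. This is clear if $d=0$. Otherwise, the range $z\le d^2/2$ contributes at most $\Phi'(0)d^2/2$, because $\omega\le\Phi'(0)$. For larger $z$, put $y=z/d-d/2>0$. Then
\[\Phi'(u)-e^z\Phi'(u+d)=\Phi'(u)\big(1-e^{-d(u-y)}\big)\le d\,\Phi'(u)\,(u-y)_+.\]
Now $\Phi'(u)\le\Phi'(0)e^{1-\sqrt2u}$, and $xe^{-\sqrt2x}\le1/(\sqrt2e)$ for all $x$. Hence $\omega(z)\le d\,\Phi'(0)e^{-\sqrt2y}/\sqrt2$. Changing variables from $z$ to $y$ gives another factor $d$, so this range also contributes at most $\Phi'(0)d^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Formula}]
Take any sequence of problems with $\mu\to0$. By Theorem \ref{GDP}, it suffices to show that $\EE_{Q^n}\phi^c-R_\Delta(\al)\to0$. Passing to a subsequence, we may assume that $\Delta$ is bounded or tends to infinity.

The test $\phi^c$ thresholds $Z=S(X)+\nu Y$, with $Y\sim N(0,1)$, and the means of $Z$ under the two hypotheses differ by $\Delta^2$. Let $V=\EE_P[\psi(e^\psi-1)]\ge0$. By the coupling in Lemma \ref{Coupling},
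\[\EE_Q\psi=\EE_P[\psi e^\psi]+\tau w,\qquad\big|\EE_Q\psi^2-\EE_P[\psi^2e^\psi]\big|=\tau|b^2-a^2|\le\tau w^2.\]
Since $n\tau w=\nu^2$, we get $\Delta^2=nV+\nu^2$, and so $|\psi|\le w=\mu\nu\le\mu\Delta$.

Suppose that $\Delta\to\infty$. The inequality $e^{|u|}\ge1+|u|$ gives $u^2\max\{1,e^u\}\le(1+|u|)\,u(e^u-1)$. So under either hypothesis,
\[\Var Z\le(1+w)nV+w\nu^2+\nu^2\le(1+\mu\Delta)\Delta^2=o(\Delta^4).\]
By Chebyshev's inequality the power tends to one, as does $R_\Delta(\al)$.

Suppose that $\Delta$ is bounded, so that $w\to0$. Under either hypothesis, $n\EE\psi^2=nV+O(w\Delta^2)$. By Jensen's inequality $\EE_P\psi\le0\le\EE_{\hat Q}\psi\le\EE_Q\psi$. Hence $|\EE\psi|\le\min\{w,\Delta^2/n\}$ and $n(\EE\psi)^2\le w\Delta^2$. It follows that $\Var Z=(1+o(1))\Delta^2$. As $|\psi|/\Delta\le\mu\to0$, Lindeberg's theorem gives $(Z-\EE Z)/\Delta\Rightarrow N(0,1)$ under both hypotheses, which proves the claim.
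\end{proof}

\begin{proof}[Proof of Proposition \ref{Sharp}]
On $\{-1,0,1\}$ let $P=(\frac12,\frac12,0)$ and $Q=(0,\frac34,\frac14)$, and let $\mu^2=8\log3/n$. Then \eqref{Calibrate} holds with $e^a=\frac12$, $e^b=\frac92$ and $\tau=\frac14$. Thus $w=2\log3$, $\nu\to\infty$, $\psi(x)=\log\frac32+wx/2$, and $\hat Q=(\frac14,\frac34,0)$. Put
\[g(x)=\frac\mu2\sum_ix_i-\frac\nu2+1,\qquad D(x)=\mu\sum_i|x_i|-\nu.\]
Let $\al_n$ be the size of $\Phi(g)$, so that $\phi^c=\Phi(g)$. For $\lambda\in[0,1]$, let $\eta=-\lambda\tanh D$ and $\phi_\lambda=\Phi(g+\eta/\nu)$. Switching a record between $-1$ and $1$ changes $g+\eta/\nu$ by $\mu$. Any other switch changes it by at most $\mu/2+\mu/\nu$. So $\phi_\lambda$ is $\mu$-GDP once $\nu\ge2$.

The variable $D$ has the same law under $Q^n$ and $\hat Q^n$, and converges to a nondegenerate centered normal $D_\infty$. Under $Q^n$ we have $g=1+D/2$, so
\[\nu\,\EE_{Q^n}(\phi_\lambda-\phi^c)\to\lambda\kappa,\qquad\text{where }\kappa=-\EE\big[\Phi'(1+D_\infty/2)\tanh D_\infty\big].\]
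Here $\kappa>0$, since $\Phi'(1+y)<\Phi'(1-y)$ for $y>0$.

Under $\hat Q^n$ we have $g=z-\nu$ with $z=1-D/2$, and $e^{-S}$ is proportional to $e^{-\nu z}$. So for some $c_n>0$ not depending on $\lambda$,
\begin{align*}
c_n\EE_{P^n}\phi_\lambda&=\EE_{\hat Q^n}\Big[\nu e^{\nu^2/2-\nu z}\,\Phi(z-\nu+\eta/\nu)\Big]\\
&=\EE_{\hat Q^n}\int_{-\infty}^\eta e^s\,\Phi'(z+s/\nu)\,ds\ \to\ \EE\big[e^{-\lambda\tanh D_\infty}\Phi'(1-D_\infty/2)\big].
\end{align*}
By symmetry of $D_\infty$, the derivative of this limit at $\lambda=0$ is $-\kappa<0$. Fix a small $\lambda>0$. For large $n$, the test $\phi_\lambda$ then has size below $\al_n$, and its power exceeds that of $\phi^c$ by at least $\lambda\kappa/(2\nu)=\lambda\kappa\mu/(2w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pure}]
Let $W=n^{-1/2}\sum x_i$, and let $K$ be the number of zeros in $x$. Under $P^n$, $K=0$ and $W\Rightarrow N(0,1)$. Under $Q^n$, $\ep K\to1$ in probability and $W\Rightarrow N(1,1)$.

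Let $\Lambda$ be the standard Laplace cdf. If one record changes $g$ by at most $\ep$, then $\Lambda(g)$ is $(\ep,0)$-DP, by the Laplace mechanism \citep{DMNS}. Conversely, let $s\le s'$ be the values of an $(\ep,0)$-DP test at adjacent data sets. Then $s'-s\le(e^\ep-1)\min\{s,1-s'\}$, while $(\Lambda^{-1})'\le1/\min\{s,1-s'\}$ on $[s,s']$. So every such test satisfies
\begin{equation}\label{LapGroup}
\phi(x)\le\Lambda\big(\Lambda^{-1}(\phi(x'))+(e^\ep-1)H(x,x')\big).
\end{equation}

\emph{The limit problem.} For $u:\RR\to[0,1]$ and $U\sim N(0,1)$, put
\[A(u)=\EE\,u(U),\qquad B(u)=\EE\,\Lambda\big(\Lambda^{-1}(u(U+1))+1\big).\]
These are the size and power of the region $\{(y_1,y_2):y_2+\Lambda^{-1}(u(y_1))>0\}$ for testing $N(0,1)\otimes\Lambda$ against its shift by $(1,1)$. The log-likelihood ratio of this problem is $y_1-\frac12+[2y_2-1]_{-1}^1$. Its law is continuous, so the level $\al$ Neyman--Pearson region is a.e.\ unique. That region has the form above, for a nondecreasing $u^*$ which is $0$ on a left half-line and $1$ on a right half-line. Put $B^*=B(u^*)$. Uniqueness has two consequences.
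\begin{enumerate}
\item[(a)] If $A(u)\le\al$ and $B(u)\ge B^*$, then $u=u^*$ a.e.
\item[(b)] $B^*$ exceeds $R_1(\al)$, the best power attainable from $y_1$ alone.
\end{enumerate}

\emph{Private tests attain $B^*$.} Shift $u^*$ slightly to the right, and approximate its composition with $\Lambda^{-1}$ a.e.\ by Lipschitz functions. This gives $g:\RR\to\RR$, with some Lipschitz constant $C$, such that $A(\Lambda\circ g)<\al$ and $B(\Lambda\circ g)$ is as close to $B^*$ as we wish. For large $n$, the test $\Lambda\big(g(W)+(\ep-2Cn^{-1/2})K\big)$ is $(\ep,0)$-DP. Its size and power tend to $A(\Lambda\circ g)$ and $B(\Lambda\circ g)$. Hence $\liminf\beta^*(\al)\ge B^*$.

\emph{Additive tests do not.} Suppose that, along a subsequence, additive private level $\al$ tests $\phi_n$ have limiting power at least $B^*$. On data without zeros, $\phi_n=u_n(W)$, where $u_n$ is the function $h$ of the test composed with an affine map. By Helly's theorem we may assume that $u_n\to u$ pointwise, with $u$ monotone. Then $u_n(y_n)\to u(y)$ whenever $y_n\to y$ and $u$ is continuous at $y$. In particular $A(u)\le\al$.

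Let $x'$ be $x$ with its zeros replaced by ones. Under $Q^n$, $W(x')\Rightarrow N(1,1)$, so \eqref{LapGroup} gives $B(u)\ge B^*$. By (a), $u=u^*$ a.e. The affine maps therefore eventually have positive slope, and additivity gives
\[\phi_n(x)=u_n\big(W(x')+\rho_n\,\ep K(x)\big)\]
for some $\rho_n\in\RR$. We may assume that $\rho_n\to\rho\in[-\infty,\infty]$.

If $\rho\le0$, the limiting power is at most $\EE\,u(U+1)\le R_1(\al)$, which contradicts (b). If $\rho>0$, take continuity points $y<y'$ with $u(y)=0$ and $u(y')=1$, and a constant $C'>0$ with $C'\rho>y'-y$. Take data $x'$ without zeros such that $W(x')\to y$, and form $x$ by changing $\lceil C'/\ep\rceil$ of its ones to zeros. Then eventually $\phi_n(x)\ge u_n(y')\to1$. But privacy gives $\phi_n(x)\le e^{C'+\ep}\phi_n(x')\to0$, a contradiction.

So the best power of an additive test has $\limsup$ strictly below $B^*$, which proves the theorem.
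\end{proof}

\begin{proof}[Proof of Theorem \ref{NoUMP}]
Let $\bar x=\sup\X$. As $\ta\uparrow\sup\Theta$, we have $P_\ta((y,\infty))\to1$ for each $y<\bar x$. If $\sup\Theta=\infty$, this follows from the form of the density. Otherwise it holds because regularity makes the normalizing constant diverge. If $\bar x$ is an atom, then $P_\ta(\{\bar x\})\to1$.

Let $E$ be such a set $(y,\infty)$, or the atom $\{\bar x\}$. Define $\phi_E=F(\#\{i:x_i\in E\}-m_E)$, with $m_E$ chosen so that $\EE_0\phi_E=\al$. This test is private. It has level $\al$ for $H_0$, because $P_\ta$ is stochastically increasing in $\ta$. Its power tends to $F(n-m_E)$ as $\ta\uparrow\sup\Theta$. Suppose that $\phi=F\circ g$ is UMP, with $g$ as in \eqref{Lip}.

1. Comparison with $\phi_E$ for $E=(y,\infty)$ gives $\sup g\ge n-m_E$. As $y\uparrow\bar x$, we have $P_0(E)\to0$, so $-m_E\to F^{-1}(\al)$. Hence $\inf g\ge\sup g-n\ge F^{-1}(\al)$, that is, $\phi\ge\al$ everywhere. The level constraint forces $\phi=\al$ a.e., so $\phi$ has power $\al$ at every $\ta$. This is a contradiction, since $F(n-m_E)>\al$ for $y$ near $\bar x$.

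2. By part 1 we may assume that $\bar x$ is an atom. With $E=\{\bar x\}$, the comparison gives $g(\bar x,\ldots,\bar x)\ge n-m_E$. By \eqref{Lip}, $\phi\ge\phi_E$ everywhere, and the level constraint forces $\phi=\phi_E$ a.e.

Let $\xi:\X\to[0,1]$ be nondecreasing with $\Var_0\xi>0$. Consider the private test $F(\sum\xi(x_i)-m)$ with size $\al$ at $\ta=0$, which has level $\al$ for $H_0$. The noise is negligible on the scale $\sqrt n$, so by the central limit theorem its power at $\ta=n^{-1/2}$ tends to $R_{s(\xi)}(\al)$, where $s(\xi)=\EE_0[X_1\xi(X_1)]/\sqrt{\Var_0\xi}$. As $\X$ has at least three points, the Cauchy--Schwarz inequality is strict for $\xi=I_E$, so $s(I_E)<\sqrt{\Var_0X_1}$. For $\xi$ an affine rescaling of $[x]_{-C}^C$, we have $s(\xi)\to\sqrt{\Var_0X_1}$ as $C\to\infty$. So for a fixed large $C$, this test beats $\phi_E$ at $\ta=n^{-1/2}$ for all large $n$.
\end{proof}

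\begin{proof}[Proof of Theorem \ref{AUMP}]
Privacy follows from the Gaussian mechanism. Since $P_\ta$ is stochastically increasing, $\beta_n$ is nondecreasing, which gives the level.

Write $\xi(x)=[x]_a^b$ and $w=b-a$, and let $t=w/(n\mu^2)$ be the common value in \eqref{Calibrate2}. Then $\EE_0\xi=0$, so $a\le0\le b$ and $|\xi(x)|\le\min\{|x|,w\}$. Also $\EE_0|X_1-\xi|=2t$ and $\EE_0[(X_1-\xi)\xi]=wt$. Therefore
\[\sigma^2:=\Var_0Z=n\EE_0\xi^2+w^2/\mu^2=n\EE_0[X_1\xi],\qquad w\le\mu\sigma.\]

We claim that $\sigma\to\infty$, and that if $\ta=\ta_n>0$ satisfies $\ta\sigma\to h<\infty$, then $\beta_n(\ta)$ and $\beta_n^*(\ta)$ both tend to $R_h(\al)$. By monotonicity of $\beta_n$, the claim also gives $\beta_n(\ta)\to1$ when $\ta\sigma\to\infty$. Every sequence $\ta_n$ has a subsequence of one of these two kinds, so the claim implies the theorem. To prove the claim, we may assume that $n\mu^2$ tends to infinity or is bounded.

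\emph{Case 1: $n\mu^2\to\infty$.} Since $\max\{b,-a\}\ge w/2$, we have $t\le\EE_0(|X_1|-n\mu^2t/2)_+$, which forces $t\to0$. So $\xi(X_1)\to X_1$ in $L^1(P_0)$, and in $L^2(P_0)$ by domination. Hence $\sigma^2/n\to\Var_0X_1$ and $w^2/\mu^2=o(n)$. Thus $Z=\sum X_i+o_P(\sqrt n)$ under $P_0^n$, and also under the contiguous sequence $P_\ta^n$. The test therefore has the same limiting power $R_h(\al)$ as the non-private UMP test, whose power bounds $\beta^*_n(\ta)$.

\emph{Case 2: $n\mu^2$ is bounded.} Here $\mu\to0$. Since $t\ge\EE_0(X_1)_+-b\ge\EE_0(X_1)_+-n\mu^2t$, the sequence $t$ is bounded away from zero. So $\sigma\ge w/\mu=n\mu t\to\infty$ and $\ta=O(1/(n\mu))$. In particular $n\mu\ta^2\to0$. We also have $nw^2\le n\mu^2\sigma^2=O(\sigma^2)$. The expansion $dP_\ta/dP_0=1+\ta x+O(\ta^2)$ holds in $L^1(P_0)$, and gives
\[\EE_\ta Z=\ta\sigma^2+O(n\ta^2w)=(h+o(1))\sigma,\qquad\Var_\ta Z=\sigma^2+O(n\ta w^2)=(1+o(1))\sigma^2.\]
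As $|\xi|/\sigma\le\mu\to0$, Lindeberg's theorem shows that $Z/\sigma$ tends to $N(0,1)$ under $P_0^n$ and to $N(h,1)$ under $P_\ta^n$. Thus $\beta_n(\ta)\to R_h(\al)$.

For the upper bound, let $\hat Q=(1+\ta\xi)P_0$, which is a distribution for large $n$ because $\ta w\to0$. Its total variation distance from $P_\ta$ is $\tau=\ta t+O(\ta^2)$. Couple $P_\ta^n$ and $\hat Q^n$ so that $K\sim\mathrm{Binom}(n,\tau)$ records differ, and set $\nu=\ta w/\mu\le\ta\sigma$. Then $\EE[\mu K]=\nu+o(1)$ and $\Var(\mu K)\le\mu\,\EE[\mu K]\to0$. Since $|R_m-R_\nu|\le|m-\nu|$, \eqref{Group} gives
\[\EE_\ta\phi\le\EE_{\hat Q^n}R_\nu(\phi)+o(1),\]
uniformly over $\mu$-GDP tests $\phi$.

If $\EE_0\phi\le\al$, the first term on the right is the power of the level $\al$ region $\{Y+\Phi^{-1}(\phi(X))>0\}$ for $P_0^n\otimes N(0,1)$ versus $\hat Q^n\otimes N(\nu,1)$. Let $L$ be the likelihood ratio of that problem. Because $\ta w\to0$ and $\ta\sigma$ is bounded, under the null
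\[\log L=\sum_i\log\big(1+\ta\xi(X_i)\big)+\nu Y-\frac{\nu^2}2=\ta Z-\frac{\ta^2\sigma^2}2+o_P(1)\ \Rightarrow\ N\Big(-\frac{h^2}2,h^2\Big).\]
For each $\kappa>0$, a level $\al$ test has power at most $\kappa\al+1-\EE_0\min\{L,\kappa\}$. This converges to the same expression for $N(0,1)$ versus $N(h,1)$, whose minimum over $\kappa$ is $R_h(\al)$. Hence $\limsup\beta_n^*(\ta)\le R_h(\al)$, which proves the claim.
\end{proof}

\end{document}
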